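\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{mathtools,amssymb,amsthm}
\usepackage[numbers,sort&compress]{natbib}
\usepackage{enumitem}
\usepackage{hyperref}
\setlist{topsep=3pt,itemsep=2pt}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\X}{\mathcal X}
\newcommand{\F}{\mathcal F}
\newcommand{\B}{\mathcal B}
\newcommand{\KL}{D_{\mathrm{KL}}}
\newcommand{\JS}{\operatorname{JS}}

\title{\textbf{Log-optimal two-sample testing with fixed classifiers}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ramdas (2026) proved that on every standard Borel space one anytime-valid two-sample procedure is asymptotically log-optimal for all pairs of laws and all limiting sample-size ratios, zero and infinity included. We give a short proof of this theorem. Our procedure is a finite weighted sum of classifier e-values, taken over a fixed list of classifiers and over all prefixes of the two samples. Tonelli's theorem gives validity, and the strong law applied to a single summand gives the growth rate. Because the sum increases with both sample sizes, the extreme ratios follow from the bounded ones by Fatou's lemma. No learning algorithm, regret bound, or concentration inequality is needed. The method also gives the supermartingale versions for paired data and identifies the measurable spaces on which the theorem holds.
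\end{abstract}

\section{Introduction}
An analyst observes two independent streams with unknown laws $P$ and $Q$, and may stop at any time to reject the hypothesis $P=Q$. In testing by betting, the evidence after $a$ observations from $P$ and $b$ from $Q$ is a wealth $W_{a,b}$. Under the null its expectation at a stopping time must be at most one. Under an alternative its logarithm should grow as fast as possible.

The main theorem of \citet[Corollary~9.12]{ramdas2026} states that on a standard Borel space a single valid rule satisfies, for every $(P,Q)$ and almost surely,
\begin{equation}\label{eq:rate}
\frac{\log W_{a,b}}{\min(a,b)}\longrightarrow
\Gamma_\rho:=
\begin{cases}
\KL(P\|Q),&\rho=0,\\[3pt]
\dfrac{\rho\KL(P\|M_\rho)+(1-\rho)\KL(Q\|M_\rho)}{\min(\rho,1-\rho)},&0<\rho<1,\\[9pt]
\KL(Q\|P),&\rho=1,
\end{cases}
\end{equation}
when $a,b\to\infty$ and $a/(a+b)\to\rho$. Here $M_\rho=\rho P+(1-\rho)Q$, the limit may be infinite, and the allocation between the streams may be adaptive. No valid rule has a larger rate. We prove this with the explicit sum \eqref{eq:W}. The whole proof is contained in Sections~\ref{sec:model} and~\ref{sec:construction}.

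\paragraph{Coding and kernel learning.}
Two proofs are given in \cite[Section~9]{ramdas2026}. The shorter one starts from a regret bound for Laplace codes on finite partitions. It then expands the empirical information under strong imbalance, treats cells of probability zero separately, and refines the partitions using martingale convergence and a variational formula for relative entropy. The other proof uses density of a reproducing kernel Hilbert space (RKHS), projected gradient descent on a pilot sample, and concentration uniform over sample sizes. Both first require $\log\max(a,b)=o(\min(a,b))$, and then remove this condition with a slowly growing cap on the larger sample. We know of no other proof that covers all ratios.

\paragraph{One argument for all allocation regimes.}
Two observations replace these steps. First, a countable list of fixed classifiers contains a nearly optimal one for every $(P,Q)$. Mixing over the list costs a constant, so nothing has to be learned. Second, if wealth is nondecreasing in each sample size, then its rate at ratio infinity is at least its rate at any finite ratio $c$. The data therefore need to be analyzed only at bounded ratios, where the strong law suffices. The limit $c\to\infty$ is taken afterwards, in a deterministic integral.

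\paragraph{Classifier bets and mixtures.}
The ingredients are known. Logarithmic growth as a criterion is due to \citet{kelly1956} and \citet{breiman1961}. Mixtures of bets go back at least to \citet{robbins1970}, and dividing capital among countably many strategies is a standard device in universal gambling \citep{algoet1992}. Sequential two-sample tests based on prediction and betting were developed by \citet{lheritier2018} and \citet{shekhar2024}. Our elementary bet \eqref{eq:E} is the classifier e-value of \citet{pandeva2024}. Its validity at fixed group sizes is the calculation of \citet{turner2024}; see also \cite[Theorem~9.1]{ramdas2026}.

For a single stream, \citet[Section~7]{ram2026} form a nondecreasing e-process by summing weighted e-values over prefixes. They also construct universally log-optimal e-processes for weakly compact nulls, using a Sanov bound and a countable cover. Summable weights on pairs of sample sizes, and the idea of discarding part of the larger sample, appear in \cite[Lemma~9.8 and Corollary~9.11]{ramdas2026}. There one weighted term is reported, and the ratio retained in that term must diverge with the sample size. Reporting the whole sum lets us hold the ratio fixed.

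\paragraph{Scope of the contribution.}
Our contribution is the shorter proof of attainment. The matching upper bound is the usual change of measure, as in \cite[Corollary~9.4]{ramdas2026}, and we include its proof. Section~\ref{sec:extensions} recovers the supermartingale guarantees for independent and exchangeable pairs. It also covers the spaces with a characteristic kernel that are allowed in \cite{ramdas2026}. Appendix~\ref{app:code} applies the argument to that paper's own partition statistic. We do not analyze its kernel algorithms or its fixed-sample error exponents.

\section{Model, validity, and the information bound}\label{sec:model}
Let $(\X,\B)$ be a measurable space. Under $\PP_{P,Q}$, the variables $X_1,X_2,\ldots\sim P$ and $Y_1,Y_2,\ldots\sim Q$ are independent. The null consists of all laws $\PP_{R,R}$. We write $Pf=\int f\,dP$ and use $0\log0=0$.

A \emph{predictable allocation} is a coordinatewise nondecreasing sequence of sample sizes $(a_t,b_t)$, starting at $(0,0)$, such that $(a_t,b_t)$ is $\F_{t-1}$-measurable. Here $\F_0$ contains only independent randomization, and $\F_t$ is generated by $\F_{t-1}$, $X_{1:a_t}$, and $Y_{1:b_t}$. An \emph{e-process} is a nonnegative adapted process $Z$ with $\E_{R,R}Z_\tau\le1$ for every $R$ and every bounded stopping time $\tau$. We usually drop the index $t$ from the sizes and put $m=\min(a,b)$. The sizes have \emph{limiting proportion} $\rho\in[0,1]$ if $m\to\infty$ and $a/(a+b)\to\rho$.

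For real $x,y>0$, define the weighted information
\begin{equation}\label{eq:I}
I(x,y)=x\KL(P\|M_w)+y\KL(Q\|M_w),\qquad w=\frac{x}{x+y}.
\end{equation}
It is finite and homogeneous of degree one.

\begin{lemma}[Limit of the information]\label{lem:limit}
If $w=x/(x+y)\to\rho\in[0,1]$, then $I(x,y)/\min(x,y)\to\Gamma_\rho$.
\end{lemma}
\begin{proof}
Let $p$ and $q=1-p$ be the densities of $P$ and $Q$ with respect to $P+Q$, and put $r_w=wp+(1-w)q\le1$. Since $s\log s$ is bounded and continuous on $[0,1]$,
\[
I(w,1-w)=\int\{wp\log p+(1-w)q\log q-r_w\log r_w\}\,d(P+Q)
\]
is continuous in $w$. This settles $0<\rho<1$. By symmetry, only $\rho=1$ remains. We have
\[
Q\log(q/r_w)\le I(x,y)/y\le\KL(Q\|P).
\]
The first inequality drops a nonnegative term from \eqref{eq:I}. The second holds because $y\KL(Q\|P)-I(x,y)=(x+y)\KL(M_w\|P)$ whenever $\KL(Q\|P)<\infty$. The integrand $\log(q/r_w)$ is at least $\log q\in L^1(Q)$, and it tends $Q$-almost surely to $\log(q/p)\in(-\infty,\infty]$. By Fatou's lemma, the left side has limit inferior at least $\KL(Q\|P)$, finite or not.
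\end{proof}

\begin{lemma}[Information upper bound]\label{lem:upper}
For every predictable allocation and every e-process $Z$,
\[
\limsup_{t\to\infty}\frac{\log Z_t}{m}\le\Gamma_\rho
\]
holds $\PP_{P,Q}$-almost surely on the event that the sizes have limiting proportion $\rho$. For deterministic sizes with this proportion, also $\limsup_t\E_{P,Q}[\log Z_t]/m\le\Gamma_\rho$.
\end{lemma}
\begin{proof}
We may assume $\Gamma_\rho<\infty$. Put $M=M_\rho$ and
\[
L_t=\prod_{i\le a_t}\frac{dP}{dM}(X_i)\prod_{i\le b_t}\frac{dQ}{dM}(Y_i).
\]
By induction on $t$, the intersection of an event of $\F_t$ with $\{(a_t,b_t)=(k,l)\}$ belongs to $\sigma(\F_0,X_{1:k},Y_{1:l})$. Hence $L_t$ is the density of $\PP_{P,Q}$ with respect to $\PP_{M,M}$ on $\F_t$. For $C>0$, $\tau=\inf\{t:Z_t>CL_t\}$, and every finite $T$,
\begin{equation}\label{eq:ville}
\PP_{P,Q}(\tau\le T)=\E_{M,M}[L_\tau;\,\tau\le T]\le C^{-1}\E_{M,M}Z_{\tau\wedge T}\le C^{-1}.
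\end{equation}
Thus $\sup_tZ_t/L_t<\infty$ almost surely. The strong law in each stream gives $m^{-1}\log L_t\to\Gamma_\rho$; when $\rho\in\{0,1\}$, every factor from the larger sample equals one. Finally, $\E_{P,Q}[Z_t/L_t]\le1$. For deterministic sizes, Jensen's inequality therefore gives $\E_{P,Q}\log Z_t\le a\KL(P\|M)+b\KL(Q\|M)$, which is $m\Gamma_\rho+o(m)$.
\end{proof}

\section{A universal construction without learning}\label{sec:construction}
In this section $\B$ is countably generated, as it is on every standard Borel space. Fix a countable algebra $\mathcal A$ that generates $\B$. Let $\eta_0,\eta_1,\ldots$ list the functions $\X\to\mathbb Q\cap(0,1)$ that take finitely many values, each on a set in $\mathcal A$. The list does not depend on $P$, $Q$, or the data.

\subsection{The bet of a fixed classifier}
For $x,y\ge0$, put
\begin{equation}\label{eq:H}
H(x,y)=(x+y)\log(x+y)-x\log x-y\log y=-\log\max_{0\le r\le1}r^x(1-r)^y.
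\end{equation}
This function is continuous and homogeneous of degree one. For a measurable classifier $\eta:\X\to[0,1]$ and integers $u,v\ge0$, define
\begin{equation}\label{eq:E}
E_{u,v}(\eta)=e^{H(u,v)}\prod_{i=1}^u\eta(X_i)\prod_{i=1}^v\{1-\eta(Y_i)\}.
\end{equation}
Under the null, independence and \eqref{eq:H} give
\begin{equation}\label{eq:valid}
\E_{R,R}E_{u,v}(\eta)=e^{H(u,v)}(R\eta)^u(1-R\eta)^v\le1.
\end{equation}
Under the alternative, the expected logarithm of \eqref{eq:E} is $J_{u,v}(\eta)$, where
\[
J_{x,y}(\eta)=H(x,y)+xP\log\eta+yQ\log(1-\eta).
\]

\begin{lemma}[Information recovered by the list]\label{lem:list}
For all $P,Q$ and all $x,y>0$, we have $\sup_jJ_{x,y}(\eta_j)\ge I(x,y)$.
\end{lemma}
\begin{proof}
Let $w=x/(x+y)$ and $\eta^*=w\,dP/dM_w$, with values in $[0,1]$. Then $1-\eta^*=(1-w)\,dQ/dM_w$ and $H(x,y)=-x\log w-y\log(1-w)$, so $J_{x,y}(\eta^*)=I(x,y)$. For rational $\varepsilon\in(0,1/2)$, put $\eta^\varepsilon=\varepsilon+(1-2\varepsilon)\eta^*$. Since $\eta^\varepsilon\ge(1-2\varepsilon)\eta^*$ and $1-\eta^\varepsilon\ge(1-2\varepsilon)(1-\eta^*)$,
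\[
J_{x,y}(\eta^\varepsilon)\ge I(x,y)+(x+y)\log(1-2\varepsilon).
\]
Under a finite measure, every measurable set can be approximated in measure by sets of a generating algebra \cite[Section~13, Theorem~D]{halmos1950}. Rational linear combinations of indicators of sets in $\mathcal A$ are therefore dense in $L^1(P+Q)$. Clipping them to $[\varepsilon,1-\varepsilon]$ shows that $\eta^\varepsilon$ is an $L^1(P+Q)$-limit of listed classifiers with values in that interval. On such functions $J_{x,y}$ is Lipschitz, with constant $(x+y)/\varepsilon$. Hence $\sup_jJ_{x,y}(\eta_j)\ge J_{x,y}(\eta^\varepsilon)$. Let $\varepsilon\downarrow0$.
\end{proof}

\subsection{Summing over classifiers and prefixes}
Let $\pi_j=1/\{(j+1)(j+2)\}$, so that $\sum_{j\ge0}\pi_j=1$. Our statistic is the finite sum
\begin{equation}\label{eq:W}
W_{a,b}=\sum_{u=0}^{a}\sum_{v=0}^{b}\sum_{j=0}^{u+v}\pi_u\pi_v\pi_j\,E_{u,v}(\eta_j).
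\end{equation}

\begin{theorem}[Log-optimality for all laws and all ratios]\label{thm:main}
The statistic \eqref{eq:W} has the following properties.
\begin{enumerate}[label=\textup{(\roman*)}]
\item For every $R$, $\E_{R,R}\sup_{a,b}W_{a,b}\le1$. In particular, $W$ is valid at arbitrary random sample sizes and is an e-process along every allocation.
\item For all $P,Q$, all $\rho\in[0,1]$, and every predictable allocation,
\[
\frac{\log W_{a,b}}{\min(a,b)}\longrightarrow\Gamma_\rho\in[0,\infty]
\]
holds $\PP_{P,Q}$-almost surely on the event that the sizes have limiting proportion $\rho$. No e-process has a larger rate. If $P\ne Q$ and $\Gamma_\rho<\infty$, then $\Gamma_\rho>0$ and $\log W_{a,b}/I(a,b)\to1$ almost surely on the same event.
\item For deterministic sizes with limiting proportion $\rho$ and $\Gamma_\rho<\infty$, the convergence also holds in $L^1$, and hence in expectation.
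\end{enumerate}
\end{theorem}
\begin{proof}
(i) The supremum is at most $\sum_{u,v,j\ge0}\pi_u\pi_v\pi_jE_{u,v}(\eta_j)$. Apply Tonelli's theorem and \eqref{eq:valid}.

(ii) With probability one, the strong law holds for all of the countably many bounded i.i.d.\ sequences $(\log\eta_j(X_i))_{i\ge1}$ and $(\log\{1-\eta_j(Y_i)\})_{i\ge1}$. Fix such an outcome at which the sizes have limiting proportion $\rho$. Fix integers $j\ge0$ and $c\ge1$, and consider the prefixes of lengths
\begin{equation}\label{eq:prefix}
u=\min(a,cm),\qquad v=\min(b,cm).
\end{equation}
Then $(u/m,v/m)$ converges to a point $(x_c,y_c)\in[1,c]^2$. Eventually $j\le u+v$, so that $W_{a,b}\ge\pi_u\pi_v\pi_jE_{u,v}(\eta_j)$. The logarithm of the weight is $O(\log m)$. Consequently
\begin{equation}\label{eq:lower}
\liminf\frac{\log W_{a,b}}m
\ge\lim\Bigl[H\Bigl(\frac um,\frac vm\Bigr)+\frac1m\sum_{i\le u}\log\eta_j(X_i)+\frac1m\sum_{i\le v}\log\{1-\eta_j(Y_i)\}\Bigr]
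=J_{x_c,y_c}(\eta_j).
\end{equation}
The left side depends on neither $j$ nor $c$. By Lemma~\ref{lem:list}, it is at least $I(x_c,y_c)$ for every $c$. The point $(x_c,y_c)$ is $(c,1)$ if $\rho=1$ and $(1,c)$ if $\rho=0$. Otherwise it is $(\rho,1-\rho)/\min(\rho,1-\rho)$ for all large $c$. In each case Lemma~\ref{lem:limit} gives $I(x_c,y_c)\to\Gamma_\rho$ as $c\to\infty$. This proves the lower bound.

Lemma~\ref{lem:upper} gives the upper bound, both for $W$ and for every other e-process. If $P\ne Q$, the divergences in \eqref{eq:rate} are positive. The last assertion follows because $I(a,b)/m\to\Gamma_\rho$ by Lemma~\ref{lem:limit}.

(iii) Since $W_{a,b}\ge W_{0,0}=1/8$, the variables $\xi_t=m^{-1}\log(8W_{a,b})$ are nonnegative. In the identity
\[
\E|\xi_t-\Gamma_\rho|=\E(\xi_t-\Gamma_\rho)+2\E(\Gamma_\rho-\xi_t)^+,
\]
the first term on the right has nonpositive limit superior by Lemma~\ref{lem:upper}. The second tends to zero by (ii) and bounded convergence.
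\end{proof}

\section{Paired sampling and general spaces}\label{sec:extensions}
\subsection{Test supermartingales for pairs}
When observations arrive in pairs, \cite[Theorems~4.3 and~5.5, Proposition~A.1]{ramdas2026} provide test supermartingales, meaning nonnegative supermartingales that start at one, under two larger nulls. Under the \emph{independent-pair null}, $X_t$ and $Y_t$ are conditionally i.i.d.\ given $\F_{t-1}$, with a law that may depend on the past. Under the \emph{exchangeable-pair null}, they are only conditionally exchangeable. Fixed classifiers suffice for both. Given payoffs $e_j:\X^2\to(0,4]$, put
\begin{equation}\label{eq:S}
S_n=\sum_{j\ge0}\pi_j\prod_{j<t\le n}e_j(X_t,Y_t).
\end{equation}
The terms with $j\ge n$ have empty products and sum to $1/(n+1)$, so $S_n$ requires finite computation.

\begin{corollary}[Independent and exchangeable pairs]\label{cor:pairs}
Let $\B$ be countably generated, and let $(\zeta_j)$ be the list of Section~\ref{sec:construction} for the space $\X^2$.
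\begin{enumerate}[label=\textup{(\alph*)}]
\item With $e_j(z,z')=4\eta_j(z)\{1-\eta_j(z')\}$, the process $S$ is a test supermartingale under the independent-pair null, and $n^{-1}\log S_n\to2\JS(P,Q):=I(1,1)$.
\item With $e_j(z,z')=\zeta_j(z,z')+1-\zeta_j(z',z)$, it is a test supermartingale under the exchangeable-pair null, and $n^{-1}\log S_n\to\JS(P\otimes Q,Q\otimes P)$.
\end{enumerate}
The limits hold almost surely and in $L^1$ under every $\PP_{P,Q}$. No e-process for the respective null has a larger rate.
\end{corollary}
\begin{proof}
The conditional null mean of a payoff is $4r(1-r)\le1$ in (a), where $r=\E[\eta_j(X_t)\mid\F_{t-1}]$, and it is one in (b). Hence $S$ is a test supermartingale. Put $A=P\otimes Q$ and $A'=Q\otimes P$. The strong law, applied to each summand of \eqref{eq:S}, gives $\liminf n^{-1}\log S_n\ge\sup_jA\log e_j$ almost surely.

In (a), $A\log e_j=J_{1,1}(\eta_j)$, so Lemmas~\ref{lem:list} and~\ref{lem:upper} give the limit and its optimality. In (b), the arithmetic--geometric mean inequality gives
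\[
2A\log e_j\ge\log4+A\log\zeta_j+A'\log(1-\zeta_j).
\]
By Lemma~\ref{lem:list} for the laws $A,A'$, the supremum of the right side is at least $2\JS(A,A')$. For the upper bound, use \eqref{eq:ville} with i.i.d.\ pairs from the exchangeable law $N=(A+A')/2$ in place of $\PP_{M,M}$. The likelihood ratio then grows at rate $\KL(A\|N)$, which equals $\JS(A,A')$ by symmetry. In both cases $1/(n+1)\le S_n\le4^n$, so bounded convergence gives the $L^1$ limit.
\end{proof}

\subsection{The spaces on which the theorem holds}
Call $(\X,\B)$ \emph{countably determined} if there is a countably generated $\sigma$-field $\B_0\subseteq\B$ such that two probability laws agreeing on $\B_0$ are equal.

The kernel construction of \cite{ramdas2026} assumes a bounded measurable kernel that has a separable RKHS and is characteristic, meaning that distinct laws have distinct mean embeddings. Such a space is countably determined. Indeed, let $\B_0$ be generated by a countable dense subset of the RKHS. Two laws agreeing on $\B_0$ give the same integral to each function in this subset. Their embeddings then have the same inner products with a dense set, so the laws coincide.

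\begin{proposition}[A necessary and sufficient condition]\label{prop:spaces}
Theorem~\ref{thm:main} and Corollary~\ref{cor:pairs} hold on every countably determined space, with the lists built from $\B_0$ and $\B_0\otimes\B_0$. On any other space, no family of measurable statistics $W_{a,b}(X_{1:a},Y_{1:b})$ is an e-process satisfying \eqref{eq:rate} for all $P,Q$, even along $a=b$.
\end{proposition}
\begin{proof}
Let $M=M_{1/2}$. The law with $M$-density $\E_M[dP/dM\mid\B_0]$ agrees with $P$ on $\B_0$, and therefore equals $P$. Thus $p=dP/d(P+Q)$ has a $\B_0$-measurable version. Countable generation was used only to approximate $\eta^\varepsilon$ in Lemma~\ref{lem:list}. That classifier is a Borel function of $p$, or of $(p(z),p(z'))$ in the application to $\X^2$. The approximation therefore holds for the new lists.

Conversely, each set in a product $\sigma$-field lies in the $\sigma$-field generated by countably many rectangles. Hence all the statistics $W_{n,n}$ are measurable for the products of a single countably generated $\B_0\subseteq\B$. If the space is not countably determined, choose $P\ne Q$ agreeing on $\B_0$. Then $(W_{n,n})_n$ has the same law under $\PP_{P,Q}$ as under $\PP_{P,P}$. An e-process is almost surely bounded under the null, whereas $\Gamma_{1/2}>0$.
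\end{proof}

General criteria for sequential testability in i.i.d.\ models are studied in \cite{ramdas2026testability}.

\section{Discussion}
First-order log-optimality over all laws and allocations needs only a countable dense list of classifiers and a statistic that retains the evidence in every pair of prefixes. The ratio bound $c$ occurs in the proof alone. The procedure has no cap to choose, and the size of the larger sample never enters an error term.

The sum \eqref{eq:W} is designed for a short proof, and we make no claim about its finite-sample power. A good classifier may occur very late in the list, so trained classifiers such as those of \cite{ramdas2026} remain preferable in practice. As that paper observes for its own construction, averaging a universal e-process with any other e-process preserves \eqref{eq:rate} and costs at most $\log2$ in log wealth.

\appendix
\section{The same argument for the capped partition code}\label{app:code}
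This appendix is not needed for Theorem~\ref{thm:main}. It shows that comparison with a bounded ratio also handles the partition statistic of \cite[Corollaries~9.11 and~9.12]{ramdas2026}.

Fix a partition $\mathcal P$ with $K$ cells. Let $\alpha$ and $\beta$ be the cell counts of $X_{1:k}$ and $Y_{1:l}$, and put $\widehat P=\alpha/k$, $\widehat Q=\beta/l$, and $\widehat R=(\alpha+\beta)/(k+l)$. The uniform Dirichlet mixture of i.i.d.\ laws gives a sequence with counts $\alpha$ the probability $\lambda(\alpha)=(K-1)!\prod_i\alpha_i!/(k+K-1)!$. Take nested finite partitions $\mathcal P_d$ generating $\B$, and positive weights $\omega_d$ summing to one. The statistic in question is
\[
\widetilde W_{a,b}=\pi_{k-1}\pi_{l-1}\sum_d\omega_dV^{\mathcal P_d}_{k,l},
\qquad
V^{\mathcal P}_{k,l}=\frac{\lambda(\alpha)\lambda(\beta)}{\prod_i\widehat R_i^{\,\alpha_i+\beta_i}},
\]
where $k=\min(a,m\lceil\log(m+1)\rceil)$ and $l=\min(b,m\lceil\log(m+1)\rceil)$. It is set to zero while $m=0$.

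\begin{proposition}[Optimality of the capped code]\label{prop:code}
Parts \textup{(i)} and \textup{(ii)} of Theorem~\ref{thm:main} hold for $\widetilde W$.
\end{proposition}
\begin{proof}
The denominator of $V^{\mathcal P}_{k,l}$ is at least the null probability of the observed cells. Hence $\E_{R,R}V^{\mathcal P}_{k,l}\le1$ for fixed $k,l$, as in universal inference \citep{wasserman2020}. Summing over $k$, $l$, and $d$ proves (i).

For (ii), take $\mathcal A=\bigcup_d\sigma(\mathcal P_d)$. Fix $j$ and $c$, let $u,v$ be as in \eqref{eq:prefix}, and choose a partition $\mathcal P_d$ on whose cells $\eta_j$ is constant. A multinomial probability is at most one, which gives the standard coding bound $\prod_i\widehat P_i^{\,\alpha_i}\le\binom{k+K-1}{K-1}\lambda(\alpha)$, and likewise for $\beta$. Eventually $k\ge u$ and $l\ge v$, so
\begin{align*}
\log\widetilde W_{a,b}+O(\log m)
&\ge k\KL(\widehat P\|\widehat R)+l\KL(\widehat Q\|\widehat R)\\
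&\ge u\KL(\widehat P\|\widehat R)+v\KL(\widehat Q\|\widehat R)\\
&\ge H(u,v)+u\widehat P\log\eta_j+v\widehat Q\log(1-\eta_j).
\end{align*}
The last step uses Jensen's inequality in the form $\KL(\widehat P\|\widehat R)\ge\widehat P\log\eta_j-\log\widehat R\eta_j$, its counterpart for $\widehat Q$ and $1-\eta_j$, and \eqref{eq:H}. The strong law now gives $\liminf m^{-1}\log\widetilde W_{a,b}\ge J_{x_c,y_c}(\eta_j)$, as in \eqref{eq:lower}. The rest of the proof is unchanged.
\end{proof}

\end{document}
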